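\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\CE}{\mathcal E}
\newcommand{\CS}{\mathcal S}
\newcommand{\CF}{\mathcal F}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}
\title{\bf Exact multiplicity of boundary singularities for an elliptic equation with absorption and gradient source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents
\medskip

\noindent{\small{\bf Abstract} We determine the singular boundary profiles of the scale invariant equation (E) $-\Delta u+u^p-M|\nabla u|^{\frac{2p}{p+1}}=0$, where $p>1$ and $M>0$, in any dimension $N\ge2$. When $p\le p_c=\frac{N+1}{N-1}$, (E) has exactly one positive separable solution in the half-space which vanishes on the boundary away from the origin. When $p>p_c$ there is a threshold $M^*>0$ such that the number of these solutions is $0$, $1$ or $2$ according as $M<M^*$, $M=M^*$ or $M>M^*$. This answers a question of Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron. We then prove that, in a smooth domain, every nonnegative solution of (E) with an isolated boundary singularity converges after rescaling to zero or to one of these profiles. For $p>p_c$ and $M<M^*$ the singularity is removable, and this range is optimal.}

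\section{Introduction}
Let $\Omega$ be a smooth bounded domain of $\R^N$ ($N\ge2$) or the half-space $\R^N_+=\{x_N>0\}$. We assume that $0\in\partial\Omega$ and that the inward normal at $0$ is ${\bf e}_N$. This article deals with the nonnegative solutions $u\in C^2(\Omega)\cap C^1(\overline\Omega\setminus\{0\})$ of
\begin{equation}\label{E}
\left\{\begin{array}{rl}
-\Delta u+u^p-M|\nabla u|^q=0&\text{in }\Omega\\[1mm]
u=0&\text{on }\partial\Omega\setminus\{0\},
\end{array}\right.
\end{equation}
where $p>1$, $M>0$ and $q=\frac{2p}{p+1}$. For this value of $q$ the equation is invariant under
$$T_\ell[u](x)=\ell^{\alpha}u(\ell x),\qquad \alpha=\frac{2}{p-1},$$
and neither nonlinear term can be neglected at the singularity. The solutions in $\R^N_+$ which are fixed by all the $T_\ell$ are called {\it separable}. They have the form $|x|^{-\alpha}\omega(x/|x|)$, where $\omega$ solves the following problem on the upper hemisphere:
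\begin{equation}\label{S}
\left\{\begin{array}{rl}
-\Delta'\omega+\alpha(N-2-\alpha)\omega+\omega^p-M(\alpha^2\omega^2+|\nabla'\omega|^2)^{\frac q2}=0&\text{in }S^{N-1}_+\\[1mm]
\omega=0&\text{on }\partial S^{N-1}_+.
\end{array}\right.
\end{equation}
We set $p_c=\frac{N+1}{N-1}$. Our main result gives the exact number of positive solutions.

\begin{theorem}\label{T1}
(i) If $1<p\le p_c$, problem \eqref{S} has exactly one positive solution for every $M>0$.

\noindent(ii) If $p>p_c$, there exists $M^*=M^*(N,p)\in(0,\infty)$ such that \eqref{S} has no positive solution if $M<M^*$, exactly one if $M=M^*$, and exactly two, $\omega_1<\omega_2$, if $M>M^*$.
\end{theorem}

Let us recall what is known about \eqref{E} and its neighbours.\smallskip

- For $M=0$, Gmira and V\'eron \cite{GV} proved that there is a unique positive profile if $p<p_c$, and that isolated boundary singularities are removable if $p\ge p_c$.

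- For absorption by the gradient, the corresponding results are due to Nguyen-Phuoc and V\'eron \cite{NV} and to Marcus and Nguyen \cite{MN}. In all these absorption problems a solution multiplied by a constant larger than $1$ is a supersolution, which yields uniqueness. This property is lost when $M>0$.

- The case $M>0$ was studied by Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV}. They showed that \eqref{S} has a positive solution if $p\le p_c$, and also if $p>p_c$ and $M$ exceeds an explicit constant. For $p>p_c$ they proved removability when $M$ is smaller than another explicit constant. For $p<p_c$ they identified the minimal solution of \eqref{S} as the profile of the limit of the solutions with Dirac masses as boundary data.

- Radial singularities at interior points are described in \cite{BGV2}. The radial profiles are the roots of an algebraic equation, and there are at most two of them.\smallskip

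The question of uniqueness for \eqref{S} is Problem~1 in \cite[Section 4.3.3]{BGV}, where its importance for the classification of singularities is pointed out. Theorem~\ref{T1} settles it for all $N$, $p$ and $M$. We also obtain the classification.

\begin{theorem}\label{T2}
Let $u$ be a nonnegative solution of \eqref{E}. Then there exists $\omega$, which is either zero or one of the solutions of Theorem~\ref{T1}, such that
\begin{equation}\label{lim}
\lim_{r\to0}r^\alpha u(r\sigma)=\omega(\sigma)\qquad\text{locally uniformly on }S^{N-1}_+.
\end{equation}
If $p>p_c$ and $\omega=0$, then $u\equiv0$. In particular, if $p>p_c$ and $M<M^*$, then \eqref{E} has only the zero solution.
\end{theorem}

By Theorem~\ref{T1} the last statement fails in $\R^N_+$ for every $M\ge M^*$. When $p<p_c$ there are nonzero solutions with $\omega=0$, namely the weakly singular ones of \cite{BGV}.

For Theorem~\ref{T1} we reduce \eqref{S} to a shooting problem and show that the first zero, as a function of the initial value, can only have nondegenerate minima as critical points. The study of the direction of turning points is a classical route to exact multiplicity, see \cite{CR}, \cite{KLO}. Here the two nonlinear terms have opposite convexities, and the second variation has no evident sign. We compute it with the angle between $-\nabla u$ and the radial direction as independent variable, and we control it by a lower bound on the curvature of the level sets. A continuation in the dimension then shows that there is at most one critical point. For Theorem~\ref{T2} no Lyapunov functional is at hand, and we count nodal domains instead, in the spirit of \cite{CMV}.

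\section{Separable solutions}
Throughout the article we use the notation
$$\ep=2-q=\frac{\alpha}{1+\alpha}\in(0,1),\qquad\text{so that}\qquad q-1=1-\ep=\frac1{1+\alpha}.$$
The angle between $x$ and ${\bf e}_N$ is denoted by $\theta$, and $r=|x|$. We write $\CS$ for the set of nonnegative solutions of \eqref{E} with $\Omega=\R^N_+$.

\subsection{Comparison and symmetry}
Since $u\mapsto u^p$ is increasing, the comparison principle holds between nonnegative classical subsolutions and supersolutions. Adding a positive constant to a nonnegative supersolution gives a supersolution. The difference of two solutions satisfies an equation
\begin{equation}\label{lin}
-\Delta w+{\bf b}\cdot\nabla w+cw=0,\qquad c\ge0,
\end{equation}
with locally bounded coefficients, so the strong maximum principle applies too. We use the Keller--Osserman estimate of \cite[Section 2.1]{BGV}, together with the gradient bound which follows from it by scaling: any nonnegative solution of \eqref{E} satisfies
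\begin{equation}\label{KO}
u(x)\le C\,{\rm dist}(x,\partial\Omega)\,|x|^{-\alpha-1},\qquad|\nabla u(x)|\le C|x|^{-\alpha-1},
\end{equation}
with $C=C(N,p,M,\Omega)$.

\begin{lemma}\label{sym}
Every $v\in\CS$ depends only on $(r,\theta)$ and is nonincreasing in $\theta$.
\end{lemma}
\begin{proof}
We use reflections as in \cite{GNN}. Let $x\ne\tilde x$ be points of $\R^N_+$ with $|x|=|\tilde x|$ and $x_N\le\tilde x_N$. Put ${\bf e}=(x-\tilde x)/|x-\tilde x|$. For $\lambda>0$ the reflection $y\mapsto y^\lambda$ in the plane $\{y\cdot{\bf e}=\lambda\}$ maps $\Sigma=\R^N_+\cap\{y\cdot{\bf e}>\lambda\}$ into $\R^N_+$. Since $0\notin\overline\Sigma$ and $v\to0$ at infinity, comparison gives $v(y)\le v(y^\lambda)$ in $\Sigma$. Letting $\lambda\to0$ we get $v(x)\le v(\tilde x)$.
\end{proof}

The next construction follows \cite[Section 3.3]{NV}.

\begin{lemma}\label{max}
The set $\CS$ has a largest element $\overline U$, which is separable. It dominates every Lipschitz separable subsolution in a cone $\{\theta<\theta_0\}$, $\theta_0\le\frac\pi2$, which is positive there and vanishes for $\theta=\theta_0$.
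\end{lemma}
\begin{proof}
Here Lipschitz refers to the profile. For $K$ large, $K|x|^{-\alpha}$ is a supersolution. Since $q<2$, the method of sub and supersolutions \cite{KK} gives a solution in $\R^N_+\cap\{i^{-1}<r<i\}$, lying between $0$ and $K|x|^{-\alpha}$, with boundary values $Kx_N|x|^{-\alpha-1}$. If $K$ is large enough it dominates all the elements of $\CS$, by \eqref{KO}, and any given subsolution as in the statement. By local estimates a subsequence converges as $i\to\infty$ to an element of $\CS$, which is therefore the largest one. It is separable because $T_\ell$ is an order preserving bijection of $\CS$.
\end{proof}

\subsection{The shooting problem}
For real $n\ge0$, $M\ge0$ and $\tau\in\R$, let $\omega=\omega_\tau$ be the solution of
\begin{equation}\label{ODE}
\omega''+n\cot\theta\,\omega'+\alpha(\alpha-n)\omega-|\omega|^{p-1}\omega+M(\alpha^2\omega^2+\omega'^2)^{\frac q2}=0
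\end{equation}
with $\omega(0)=e^{\alpha\tau}$, $\omega'(0)=0$. As long as it is positive it depends smoothly on $(\theta,\tau,n,M)$. Let $\Theta=\Theta(\tau,n,M)$ be its first zero in $(0,\pi)$, if there is one. This zero is simple, by uniqueness for the Cauchy problem. We set
$$\CE(n,M)=\left\{\tau:\ \omega_\tau''(0)<0,\ \Theta\le\tfrac\pi2\right\}.$$
If $\omega''(0)=0$ then $\omega$ is constant. Hence, by Lemma~\ref{sym}, the positive solutions of \eqref{S} correspond exactly to the $\tau\in\CE(N-2,M)$ for which $\Theta=\frac\pi2$.

Fix $\tau\in\CE(n,M)$. On $(0,\Theta)$ we define
$$y=\frac{\ln\omega}{\alpha},\qquad z=-y'=\tan\phi,\qquad\zeta=z\cot\theta,\qquad D=\phi',\qquad k=e^y\cos\phi,$$
with $|\phi|<\frac\pi2$, and
$$a=M\alpha^{q-1}k^\ep,\qquad b=\frac{k^2}{\alpha},\qquad h=n(1+\zeta)\cos^2\phi,\qquad j=\frac{n\cos^2\phi}{\sin^2\theta}.$$
Then \eqref{ODE} becomes
\begin{equation}\label{D}
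D=\alpha+a-b-h,\qquad k'=-z(1+D)k.
\end{equation}
Notice that $D(0)=\zeta(0)>0$, and that $\phi\to\frac\pi2$ and $D\to\alpha$ as $\theta\to\Theta$. With $\Lambda=(1-D/\zeta)\cot^2\theta$ we have, as long as $z>0$,
\begin{equation}\label{zeta}
\zeta'=z(D\zeta-1-\Lambda).
\end{equation}
Differentiating \eqref{D} and using $\ep a-2b=\ep(D-\alpha+h)-qb$, we find
\begin{equation}\label{Dp}
\frac{D'}{z}=(1+D)\big(qb+\ep(\alpha-D)\big)+n(1+D+\Lambda)\cos^2\phi-h\,\frac{\alpha-D}{1+\alpha}.
\end{equation}

The following inequality compares the principal curvatures of the level sets of $r^{-\alpha}\omega(\theta)$, which are proportional to $1+D$ and $1+\zeta$.

\begin{lemma}\label{curv}
Let $m=\min\{\alpha,1\}$. Then $z>0$ and $D\ge\min\{\zeta,m\}>0$ on $(0,\Theta)$. At the points where $\zeta>m$ there holds
\begin{equation}\label{cv}
\frac{\alpha-D}{1+D}\le\frac{\alpha-m}{1+\zeta}.
\end{equation}
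\end{lemma}
\begin{proof}
We work on the largest interval $(0,\theta_1)\subset(0,\Theta)$ where $D>0$. There $z>0$. Put
$$X=\frac1{1+D},\quad Y=\frac1{1+\zeta},\quad\nu=\frac1{1+\alpha},\quad\lambda=\frac{\alpha-m}{1+\alpha},\quad Z=X-\max\{Y,\nu+\lambda Y\}.$$
The maximum is equal to $Y$ exactly when $\zeta\le m$, and $Z(0)\le0$. Where $Z>0$ we have $D<\zeta$, $D<\alpha$ and $\Lambda\ge0$. Since $\nu(\alpha-D)X=X-\nu$, \eqref{Dp} and \eqref{zeta} give at such points
$$X'\le-\alpha z(X-\nu)+zhX(X-\nu-Y)\le-\alpha z(X-\nu)+zhXZ,\qquad-Y'\le z(D\zeta-1)Y^2.$$
If $\zeta\le m$, then $D\zeta\le1$ and $-Y'\le0$. If $\zeta>m$, then $-\lambda Y'\le\alpha z\lambda Y\le\alpha z(X-\nu)$. Thus $Z'\le zhXZ$ a.e. on $\{Z>0\}$, and $Z\le0$ by Gronwall's lemma. This is the statement on $(0,\theta_1)$. In particular $D$ cannot vanish at a point $\theta_1<\Theta$, so $\theta_1=\Theta$.
\end{proof}

For small $\alpha$ we need more information near $\Theta$.

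\begin{lemma}\label{small}
Assume $\alpha\le\frac25$ and $M>0$. At every point where $2\ep\zeta>1$ and $D<2\ep$,
$$j\le\tfrac73\,\ep a\qquad\text{and}\qquad D^2\ge\ep\left(D+\tfrac a2\right).$$
\end{lemma}
\begin{proof}
Put $d=2\ep\in(\alpha,1)$. Let $(\theta_1,\theta_2)$ be a component of $\{\zeta>1/d,\ D<d\}$. Since $D(0)=\zeta(0)$, we have $\theta_1>0$. On $[\theta_1,\theta_2)$ there holds $\Lambda\ge(1-d^2)\cot^2\theta$. If $D(\theta_1)<d$, then $\zeta(\theta_1)=1/d$ and $\zeta'(\theta_1)\ge0$, which contradicts \eqref{zeta}. Hence $D(\theta_1)=d$ and $D'(\theta_1)\le0$. By \eqref{Dp}, at $\theta_1$,
$$(1-d^2)j+\frac{d-\alpha}{1+\alpha}(b+h)\le\ep(1+d)(d-\alpha).$$
Therefore $j\le\ep(d-\alpha)/(1-d)$ and $b+h\le\alpha(1+d)$. Since $a=d-\alpha+b+h$ at this point, we obtain there
\begin{equation}\label{pers}
\frac ja\le\frac{1+\alpha}{1-\alpha}\,\ep,\qquad\frac{D-\alpha}{a}\ge\frac{1-\alpha}{2(1+\alpha)}.
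\end{equation}
As long as $D\ge\alpha$ in $(\theta_1,\theta_2)$ we have $\ep(1+D)\le D$, so that
$$\Big(\ln\frac{\cos^2\phi}{a}\Big)'=z\big(\ep(1+D)-2D\big)\le-zD,\qquad\big(\ln(1+\zeta)\big)'\le zD.$$
Thus $j/a$, $h/a$ and $b/a$ are nonincreasing, and $(D-\alpha)/a=1-(b+h)/a$ is nondecreasing. It follows that $D>\alpha$ and \eqref{pers} hold in all of $(\theta_1,\theta_2)$. This gives the first inequality. For the second one put $K=D/\ep\in(1+\alpha,2)$. By \eqref{pers},
$$\frac aD\le\frac{2(1+\alpha)}{K}\cdot\frac{K-1-\alpha}{1-\alpha}\le2\,\frac{K-1-\alpha}{1-\alpha}\le2(K-1).\qedhere$$
\end{proof}

\subsection{Dependence on the parameters}
By Lemma~\ref{curv} we may take $\phi\in[0,\frac\pi2]$ as independent variable. With $R=\ln(\omega/\cos\phi)$ we get
\begin{equation}\label{sys}
\frac{d\theta}{d\phi}=\frac1D,\qquad\frac{dR}{d\phi}=\frac{z(a-b-h)}{D},
\end{equation}
where $a=M\alpha^{q-1}e^{(q-1)R}\cos\phi$ and $b=\alpha^{-1}e^{(p-1)R}\cos^{p+1}\phi$. The right-hand sides, and all their derivatives with respect to $(\theta,R,n,M)$, are continuous up to $\phi=\frac\pi2$. Moreover $R$ has a finite limit there. Consequently $\theta$ and $R$ are smooth functions of $(\tau,n,M)$, and their derivatives with respect to these parameters are Lipschitz in $\phi$ up to $\frac\pi2$. In particular $\Theta=\theta|_{\phi=\pi/2}$ is smooth near any point with $\tau\in\CE(n,M)$.

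\begin{lemma}\label{comp}
If $\tau_i\in\CE(n_i,M_i)$ and $(n_i,M_i)\to(n,M)$, then $\{\tau_i\}$ is bounded from above and its finite cluster points belong to $\CE(n,M)$.
\end{lemma}
\begin{proof}
The condition $\omega''(0)<0$ reads $e^{2\tau}<\alpha(\alpha-n+M\alpha^{q-1}e^{\ep\tau})$, which bounds $\tau$ from above. The solutions are decreasing up to their first zero, so they are bounded there. By \eqref{ODE}, $w=-\omega'\ge0$ satisfies $w'\le C(1+w^2)$. Hence $(\ln(1+w^2))'\le-2C\omega'$ and $w$ is bounded too. By continuous dependence the limit solution is nonincreasing and vanishes in $(0,\frac\pi2]$. It is not constant, so $\omega''(0)<0$.
\end{proof}

As $\tau\to-\infty$, $e^{-\alpha\tau}\omega_\tau$ converges in $C^1_{loc}([0,\pi))$ to the solution of
\begin{equation}\label{phi}
\varphi''+n\cot\theta\,\varphi'+\alpha(\alpha-n)\varphi=0,\qquad\varphi(0)=1,\quad\varphi'(0)=0.
\end{equation}
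For $n=N-2$ we compare $\varphi$ with $\cos\theta$, using $\alpha(\alpha-n)-(n+1)=(\alpha+1)(\alpha-n-1)$. If $p\le p_c$, then $\alpha\ge n+1$ and $\varphi$ has a first zero $\Theta_0\le\frac\pi2$. If $p>p_c$, then $\varphi>0$ on $[0,\frac\pi2]$.

\section{Exact multiplicity}
In this section $M>0$. We say that $\tau\in\CE(n,M)$ is {\it critical} if $\partial_\tau\Theta=0$.

\subsection{The linearized equation}
The function $\psi=\partial_\tau\omega$ solves the linearization $L\psi=0$ of \eqref{ODE}, where $L\psi=\psi''+\cdots$. If $\tau$ is critical then $\psi(\Theta)=0$. We put $\eta=\partial_\tau y=\psi/(\alpha\omega)$ and
$$\rho=\omega^2\sin^n\theta\,\exp\Big(-q\int_0^\theta az\,d\theta\Big),\qquad H=\frac{\ep a-2b}{\cos^2\phi}.$$
Notice that $az$ is bounded. The equation for $y$ is $y''+n\cot\theta\,y'+(\alpha+a-b)(1+z^2)=n$. Differentiating it with respect to $\tau$ and to $\theta$ we obtain
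\begin{equation}\label{eta}
(\rho\eta')'+\rho H\eta=0,\qquad(\rho z')'+\rho Hz=\frac{n\rho z}{\sin^2\theta}.
\end{equation}

\begin{lemma}\label{ker}
If $\tau$ is critical, then $\eta$, $\eta'$ and $z'\eta-z\eta'$ are positive in $(0,\Theta)$. Furthermore $2b(0)>\ep a(0)$, $\partial_n\Theta>0$ and $\partial_M\Theta<0$.
\end{lemma}
\begin{proof}
{\it Step 1: $\psi>0$ in $[0,\Theta)$.} In the variables $(\varrho,x_N)=(r\sin\theta,r\cos\theta)$ the function $U=r^{-\alpha}\omega$ solves $\Delta_nU+M|\nabla U|^q=U^p$, where $\Delta_n=\partial_\varrho^2+n\varrho^{-1}\partial_\varrho+\partial_{x_N}^2$. Hence
$$V=\partial_{x_N}U=-\alpha r^{-\alpha-1}\omega\,\frac{\cos(\theta+\phi)}{\cos\phi}$$
is annihilated by $\mathcal L=\Delta_n+qM|\nabla U|^{q-2}\nabla U\cdot\nabla-pU^{p-1}$. Where $V\neq0$,
$$\mathcal L|V|^\ep=-(1-\ep)\big(\ep|V|^{\ep-2}|\nabla V|^2+pU^{p-1}|V|^\ep\big)<0.$$
Since $(\alpha+1)\ep=\alpha$, we have $|V|^\ep=r^{-\alpha}\chi(\theta)$, with $L\chi<0$ where $\chi>0$. By Lemma~\ref{curv}, $(\theta+\phi)'>1$. Therefore $\chi$ has exactly one zero $\theta_*$ in $[0,\Theta]$, near which it is comparable to $|\theta-\theta_*|^\ep$.

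If $\psi$ vanished in $(0,\Theta)$, one of its nodal intervals would be contained in $[0,\theta_*]$ or in $[\theta_*,\Theta]$. The ratio $|\psi|/\chi$ tends to zero at the endpoints of this interval other than $0$. It thus attains a positive maximum $\mu$, at an interior point or at $0$. At this point $L(|\psi|-\mu\chi)\le0$, which is impossible.

\step{Step 2: The signs.} The function $\rho\eta'$ tends to $0$ at both ends of $(0,\Theta)$, because $\omega^2\eta'=(\omega\psi'-\omega'\psi)/\alpha$. The ratio $b/a$ decreases strictly to $0$. By \eqref{eta}, $H$ must change sign, and it does so once, from negative to positive. Hence $2b(0)>\ep a(0)$ and $\eta'>0$. Again by \eqref{eta}, $(\rho(z'\eta-z\eta'))'=n\rho z\eta/\sin^2\theta$. Since $z(0)=0<z'(0)$, this gives $z'\eta-z\eta'>0$.

Finally $L(\partial_n\omega)=\alpha\omega(1+\zeta)>0$ and $L(\partial_M\omega)<0$. The operator $L$ is symmetric for the weight $\rho\omega^{-2}$, and $\psi'(\Theta)<0$. Green's formula with $\psi$ yields $\partial_n\omega(\Theta)>0>\partial_M\omega(\Theta)$. We conclude since $\omega'(\Theta)<0$.
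\end{proof}

\subsection{The second variation}
The next result is the core of the article.

\begin{proposition}\label{key}
If $\tau\in\CE(n,M)$ is critical, then $\partial_\tau^2\Theta>0$.
\end{proposition}
\begin{proof}
{\it Step 1: A differential identity.} We consider $\theta$ and $y$ as functions of $(\phi,\tau)$, so that $\theta_\phi=1/D$ and $y_\phi=-z/D$. A prime still denotes $d/d\theta$. By Lemma~\ref{ker},
$$t:=\theta_\tau=\frac{\eta'}{z'}>0,\qquad\sigma:=y_\tau=\eta-zt>0.$$
We introduce
$$P=\frac t\sigma,\qquad P_2=\frac{P_\tau}{\sigma},\qquad s=zP,\qquad\xi=\frac{s}{1+s},\qquad E=\frac{D_\tau}{\sigma}=\ep a-2b+js.$$
From $t_\phi=-\sigma E/D^2$ and $\sigma_\phi=z\sigma E/D^2$ we get $D^2P_\phi=-(1+s)E$. Moreover
$$\frac{E_\tau}{\sigma}=\ep^2a-4b-2jzP^2\cot\theta+jzP_2.$$
Therefore, with $B=z\big((1+s)j+2E\big)$,
$$D^2(P_2)_\phi+BP_2=(1+s)\Big(4b-\ep^2a+2jzP^2\cot\theta+\frac{2E^2}{D}\Big).$$
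Let $c\in[\ep,2)$ be a constant and $W\ge0$ a locally Lipschitz function on $[0,\Theta)$, both to be chosen below. Put $\kappa=W/z$ and $Q=P_2-cP+WP^2$. The two equations for $P$ and $P_2$ give, a.e.,
\begin{equation}\label{Q}
D^2Q_\phi+BQ=(1+s)\big(\CF+2jzP^2\cot\theta\big)\ge(1+s)\CF,
\end{equation}
where
\begin{equation}\label{F}
\CF=(c-\ep)\ep a+(4-2c)b+\kappa js^2+\frac{2E^2}{D}-2(c+\kappa)\xi E+\frac{DW'}{z^2}\,s\xi.
\end{equation}

\step{Step 2: It suffices to find $c$ and $W\le C(z+\tan\theta)$ such that $\CF>0$ a.e.} At $\phi=0$ we have $\theta=0$ for every $\tau$, hence $Q=0$. Near this point $B/D^2$ is bounded from below.

At $\phi=\frac\pi2$ we use \eqref{sys}. The pair $(t,\alpha\sigma)=(\theta_\tau,R_\tau)$ is a nontrivial solution of a linear system with continuous coefficients, and $t(\frac\pi2)=0$. Hence $\sigma(\frac\pi2)>0$ and $P=O(\frac\pi2-\phi)$. Then $s$ is bounded. So are $za$, $zb$ and $zj$, and therefore $B/D^2$ is bounded near $\frac\pi2$. Since $\tan\theta\le(\Theta-\theta)^{-1}=O(z)$, we also have $WP^2\to0$. Thus
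$$\lim_{\phi\to\pi/2}Q=\sigma(\tfrac\pi2)^{-2}\,\partial^2_\tau\Theta.$$
By \eqref{Q}, the function $Q\exp\int_{\pi/4}^\phi BD^{-2}d\phi$ increases strictly from the value $0$. The claim follows.

\step{Step 3: The case $\alpha\ge\frac52$.} Take $c=\ep$ and $W=\ep z$. We use $z'\ge Dz^2$, $s\ge\xi$ and $2E^2/D-4\ep\xi E\ge-2\ep^2\xi^2D$. This gives
$$\CF\ge2qb+\ep\xi^2(j+D^2-2\ep D)>\ep\xi^2\big(b+j-D(2\ep-D)\big).$$
Only the case $D<2\ep$ needs an argument. Notice that $\alpha\ge1+2\ep$, and that by \eqref{D}
$$\alpha-D\le b+h\le(b+j)(1+\zeta).$$
If $D\le1$, Lemma~\ref{curv} shows that $\zeta\le1$. Then $b+j\ge\frac{\alpha-1}2\ge\ep^2\ge D(2\ep-D)$. If $D>1$, we have $\frac1{1+\zeta}\ge\frac{\alpha-D}{(\alpha-1)(1+D)}$. This is \eqref{cv} when $\zeta>1$, and it is obvious when $\zeta\le1$. Writing $\alpha-D=\ep(\alpha-1)+(2\ep-D)$, we obtain
$$(1+D)(b+j)\ge\frac{(\alpha-D)^2}{\alpha-1}\ge(\alpha-1)\ep^2+2\ep(2\ep-D)\ge\alpha D(2\ep-D).$$
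Since $\alpha\ge1+D$, we conclude that $\CF>0$.

\step{Step 4: A lower bound for $\CF$.} Suppose that at some point $DW'/z^2\ge\gamma D+\gamma_1a$, with $\gamma,\gamma_1\ge0$. Put
$$G=2(c+\kappa)\xi-\sqrt{8\gamma s\xi}.$$
If $E>0$, then $2E^2/D+\gamma Ds\xi\ge E\sqrt{8\gamma s\xi}$ and $E\le\ep a+js$. If $E\le0$, the terms of \eqref{F} containing $E$ are nonnegative. In both cases
\begin{equation}\label{FG}
\CF>(c-\ep)\ep a+\kappa js^2+\gamma_1as\xi-G_+(\ep a+js).
\end{equation}
In particular $\CF>0$ whenever
\begin{equation}\label{G}
G\le\min\{c-\ep,\kappa s\}.
\end{equation}
We shall use that $\sqrt{s\xi}=\xi(1-\xi)^{-1/2}\ge\xi+\frac12\xi^2$.

\step{Step 5: The case $\frac25\le\alpha\le\frac52$.} Here $m\ge\frac75\ep$. Take $c=\frac76\ep$ and $W=\frac57\max\{mz,\tan\theta\}$, so that $\kappa\ge\ep$. Where $mz>\tan\theta$ we have $\zeta>m$, hence $D\ge m$ and $z'\ge mz^2$. It follows that $W'\ge\frac75W^2$ a.e. We may take $\gamma=\frac75\kappa^2$ and $\gamma_1=0$, and then $\sqrt{8\gamma}\ge\frac{10}3\kappa$. Therefore
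$$G\le\tfrac73\ep\xi-\kappa\big(\tfrac43\xi+\tfrac53\xi^2\big)\le\ep\big(\xi-\tfrac53\xi^2\big)\le\ep\min\big\{\tfrac3{20},s\big\},$$
and \eqref{G} holds.

\step{Step 6: The case $\alpha\le\frac25$.} Take $c=\frac74\ep$ and $W=\max\{2\ep z,\tan\theta\}$, so that $\kappa\ge2\ep$. At a.e. point where $2\ep\zeta\le1$ or $D\ge2\ep$ we have $W'\ge W^2$. With $\gamma=\kappa^2$ and $\sqrt8\ge\frac{11}4$ we get
$$G\le\ep\big(2\xi-\tfrac{11}4\xi^2\big)\le\ep\min\big\{\tfrac4{11},2s\big\},$$
and \eqref{G} holds.

At the remaining points $\kappa=2\ep$ and Lemma~\ref{small} applies. Thus $j=\delta\ep a$ with $0\le\delta\le\frac73$, and $DW'/z^2\ge2\ep D^2\ge2\ep^2D+\ep^2a$. With $\gamma=2\ep^2$ and $\gamma_1=\ep^2$ we have
$$G=\ep\xi\big(\tfrac{15}2-4\sqrt{1+s}\big)\le\ep\xi\big(\tfrac72-2s+\tfrac12s^2\big).$$
If $s\ge3$, then $G<0$ and we are done. If $s\le3$, we multiply \eqref{FG} by $(1+s)/(\ep^2a)$ and find
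$$\frac{(1+s)\CF}{\ep^2a}>A(s)-\frac\delta2s^2(3-8s+s^2),$$
where
$$A(s)=\tfrac34-\tfrac{11}4s+3s^2-\tfrac12s^3=\tfrac18\big((2s-1)^2(5-s)+1-s\big).$$
On $[0,3]$ we have $8A\ge8s^2-9s+3>0$, and on $[\frac25,3]$ we have $3-8s+s^2<0$. On $[0,\frac25]$,
$$A(s)\ge A(\tfrac25)=0.098,\qquad\frac\delta2s^2(3-8s+s^2)\le\tfrac76s^2\big(3-\tfrac{15}2s\big)\le\tfrac76\cdot\tfrac{16}{225}<0.09.$$
Hence $\CF>0$ in all cases.
\end{proof}

\subsection{Counting the solutions}
\begin{proposition}\label{one}
The set $\CE(n,M)$ contains at most one critical point.
\end{proposition}
\begin{proof}
{\it Step 1: $n=0$.} Put $w=\ln k$. Then $D=g(w):=\alpha+a-b$, and $g$ is positive exactly on some interval $(-\infty,w_0)$. On this interval let $Z$ be a primitive of $g/(1+g)$, and define $f$ by $f(Z(w))=1/g(w)$. By \eqref{D}, $Z(w)=Z_0+\ln\cos\phi$ with $Z_0=Z(\tau)$. Hence
$$\Theta=\int_0^{\pi/2}f(Z_0+\ln\cos\phi)\,d\phi.$$
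The derivatives $f'$ and $f''$ are bounded near $-\infty$, and
$$\frac{g^4}{1+g}(f''-f')=\frac{3+2g}{g}\,g_w^2+\frac{\ep a(a-b)}{1+\alpha}+(4+2g)b.$$
The right-hand side is positive. This is clear if $a\ge b$, and if $a<b$ it follows from $b-a<\alpha$. Therefore $e^{-Z_0}d\Theta/dZ_0$ is strictly increasing and vanishes at most once.

\step{Step 2: Continuation in $n$.} By Proposition~\ref{key} and the implicit function theorem, a critical point of $\CE(n,M)$ lies on a locally unique smooth curve $n'\mapsto\tau(n')$ of zeros of $\partial_\tau\Theta$. By Lemma~\ref{ker}, $\Theta$ decreases along this curve when $n'$ decreases, so that $\tau(n')\in\CE(n',M)$. The inequality $2b(0)>\ep a(0)$ bounds $\tau(n')$ from below, independently of $n'$. By Lemma~\ref{comp} the curve extends down to $n'=0$. Two such curves cannot meet, and we conclude by Step 1.
\end{proof}

\noindent{\it Proof of Theorem~\ref{T1}.} Let $n=N-2$. By Lemma~\ref{comp} the set $\CE=\CE(n,M)$ is closed and bounded from above, and $\Theta=\frac\pi2$ on its boundary. By Proposition~\ref{key}, $\Theta<\frac\pi2$ in its interior. The positive solutions of \eqref{S} thus correspond to the boundary points of $\CE$. Each bounded component of $\CE$, possibly reduced to a point, contains a critical point.

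\step{Step 1: $p\le p_c$.} For $\tau$ close to $-\infty$ we have $\omega''(0)<0$ and $M(\alpha\omega)^q>\omega^p$ up to the first zero of $\omega$. Sturm's comparison with \eqref{phi} gives $\Theta<\Theta_0\le\frac\pi2$. Hence $\CE$ has a component $(-\infty,\tau_1]$. Since $\Theta\to\Theta_0$ as $\tau\to-\infty$, the function $\Theta$ attains its minimum inside this component. By Proposition~\ref{one} there is no other component, which proves (i).

\step{Step 2: $p>p_c$.} Since $\varphi>0$ on $[0,\frac\pi2]$, the set $\CE$ is bounded from below, locally uniformly in $M\ge0$. By Proposition~\ref{one} it is empty, a point, or an interval $[\tau_1,\tau_2]$ with $\tau_1<\tau_2$. Accordingly \eqref{S} has $0$, $1$ or $2$ positive solutions.

The set $J=\{M\ge0:\CE(n,M)\ne\emptyset\}$ is closed by Lemma~\ref{comp}. It does not contain $0$, by Sturm's comparison with $\varphi$. It contains all large $M$, by Lemma~\ref{max}, because $r^{-\alpha}\cos\theta$ is then a subsolution. If $M\in J$, then $\partial_M\Theta<0$ at the critical point, so $J$ contains a right neighbourhood of $M$. Hence $J=[M^*,\infty)$ with $M^*>0$.

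The set $\CE(n,M^*)$ is a point, since otherwise $\Theta<\frac\pi2$ somewhere and $J$ would contain smaller values. Conversely, suppose that $\CE(n,M)=\{\tau\}$. Then $\tau$ is a local minimum of $\Theta$, with value $\frac\pi2$, and $\partial_M\Theta<0$ there. For $M'<M$ close to $M$, the set $\CE(n,M')$ therefore has no point near $\tau$. By Lemma~\ref{comp} it is empty, so $M=M^*$.

Finally, when there are two solutions they are strictly ordered, by Lemma~\ref{max} and the strong maximum principle.\hfill$\square$

\section{Isolated boundary singularities}
From now on $n=N-2$ and $V_\tau=r^{-\alpha}\omega_\tau(\theta)$. This is a positive solution of the equation in any cone $\{\theta<\theta_0\}$ on which $\omega_\tau>0$.

\subsection{Solutions in the half-space}
By Lemma~\ref{sym} we regard the elements of $\CS$ as functions of $(r,\theta)$, and nodal domains are taken in the corresponding meridian quarter-plane. For $v\in\CS$ we put $f_v(r)=r^\alpha v(r{\bf e}_N)$.

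\begin{lemma}\label{conv}
Let $v\in\CS$. If $f_v$ is constant, then $v$ is separable. In general $T_\ell[v]$ converges to a separable element of $\CS$, possibly zero, both as $\ell\to0$ and as $\ell\to\infty$.
\end{lemma}
\begin{proof}
The function $w=x\cdot\nabla v+\alpha v$ solves an equation \eqref{lin} with $|{\bf b}|\le C/r$. It vanishes on $\partial\R^N_+\setminus\{0\}$, and it satisfies $|w|\le Cr^{-\alpha}$ and $rf_v'(r)=r^\alpha w(r{\bf e}_N)$.

\step{Step 1: $f_v$ is constant.} If the constant is $0$, then $v=0$. Otherwise $v>0$ and $\nabla v\ne0$ near ${\bf e}_N$, so $v$ and $w$ are analytic there. The lowest order term in the Taylor expansion of $w$ at ${\bf e}_N$, if there is one, is an axially symmetric homogeneous harmonic polynomial which vanishes on the axis. Such a polynomial is zero. Hence $w=0$ near ${\bf e}_N$, and everywhere by unique continuation \cite{Ar}.

\step{Step 2: $w$ has finitely many nodal domains.} Let $G_1,\dots,G_I$ be distinct nodal domains. Let $w_i$ be equal to $|w|$ on $G_i$ and to zero elsewhere in $\R^N\setminus\{0\}$. It is a weak subsolution of $-\Delta+{\bf b}\cdot\nabla$, where ${\bf b}$ is extended by zero. By the maximum principle $\mu_i(r)=\max_{|x|=r}w_i$ is nonincreasing, and therefore positive for small $r$. In particular $0\in\overline{G_i}$.

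Let $\beta_i(r)$ be the proportion of the shell $\{r/2<|x|<2r\}$ where $w_i>0$. The local maximum principle \cite[Theorem 8.17]{GT} gives $\mu_i(r)\le C\beta_i(r)^{1/2}\mu_i(r/2)$, with $C$ independent of $i$ and $r$. Since $\sum_i\beta_i\le1$,
$$\prod_{i}\mu_i(r)\le\big(CI^{-1/2}\big)^I\prod_i\mu_i(r/2).$$
We iterate and use $\mu_i(r)=O(r^{-\alpha})$. This yields $I^{1/2}\le2^\alpha C$.

\step{Step 3: End of the proof.} Suppose that $w$ changes sign infinitely often on the axis. Then there are $r_1<r_2<r_3$ such that $r_1{\bf e}_N$ and $r_3{\bf e}_N$ belong to the same nodal domain, while $w(r_2{\bf e}_N)$ has the opposite sign. An arc joining the first two points in their nodal domain separates $r_2{\bf e}_N$ from the origin, which contradicts Step 2. Hence the bounded function $f_v$ is monotone near $0$ and near $\infty$, and it has limits there. By \eqref{KO} the family $\{T_\ell[v]\}$ is relatively compact in $\CS$ for local $C^1$ convergence. By Step 1 its cluster points at either end are separable. They are determined by their value at ${\bf e}_N$, which is the corresponding limit of $f_v$.
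\end{proof}

\begin{lemma}\label{hom}
Let $v\in\CS$. If $T_\ell[v]$ converges to the same positive separable solution $U=r^{-\alpha}\omega$ as $\ell\to0$ and as $\ell\to\infty$, then $v=U$.
\end{lemma}
\begin{proof}
If not, $f_v(r_0)\ne\omega(0)$ for some $r_0$, by Lemma~\ref{conv}. Choose $\tau$ such that $\omega_\tau(0)$ lies strictly between $\omega(0)$ and $f_v(r_0)$. We take it so close to $\omega(0)$ that $\Theta(\tau)$ is defined and different from $\frac\pi2$. Put $\theta_1=\min\{\Theta(\tau),\frac\pi2\}$ and $w=v-V_\tau$. On the ray $\theta=\theta_1$ exactly one of $v$ and $V_\tau$ vanishes, so $w$ has a strict constant sign there.

The function $\omega-\omega_\tau$ does not vanish at $0$ or at $\theta_1$. By uniqueness for \eqref{ODE} its zeros are simple; let $I$ be their number. To fix ideas suppose that $\omega(0)>\omega_\tau(0)$, so that $w(r_0{\bf e}_N)<0$. For $r$ small and for $r$ large, $w(r,\cdot)$ has exactly $I+1$ intervals of constant sign in $[0,\theta_1]$, and it is positive on the first one.

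Fix a small $r_1<r_0$ and let $\Sigma=\{r\ge r_1,\ 0\le\theta\le\theta_1\}$. Every nodal domain of $w$ in $\Sigma$ meets the arc $r=r_1$. Indeed, if it meets the ray $\theta=\theta_1$ it contains it, and otherwise we apply the maximum principle. We can thus find $I+1$ curves in $\Sigma\cap\{w\neq0\}$, each coming from infinity along a ray in one of the intervals of constant sign and ending on $r=r_1$. The first one can be taken to come along the axis. Consecutive curves carry opposite signs and are disjoint, so their endpoints are in the same order. Since there are only $I+1$ intervals on $r=r_1$, the first curve ends in the first one. This curve separates $r_0{\bf e}_N$ from the negative part of the arc $r=r_1$. The nodal domain of $r_0{\bf e}_N$ then cannot meet this arc, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
Let $\Gamma$ be the set of cluster points of $T_\ell[u]$ as $\ell\to0$, for the topology of $C^1_{loc}(\R^N_+)$. By \eqref{KO} and elliptic estimates, $\Gamma$ is a nonempty compact subset of $\CS$ which is invariant under all the $T_\ell$. Its nonzero elements are positive. We must show that $\Gamma$ consists of one separable solution. Let $\mathcal I$ be the interior of the interval $\CE(n,M)$, and $C_\tau=\{\theta<\Theta(\tau)\}$ for $\tau\in\mathcal I$.

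\step{Step 1: If $v>V_\tau$ on $\overline{C_\tau}\cap\{r=1\}$ for some $v\in\Gamma$ and $\tau\in\mathcal I$, then $\Gamma=\{\overline U\}$.} Since $\Theta(\tau)<\frac\pi2$, we have $C_\tau\cap\{r\le r_0\}\subset\Omega$ for some $r_0>0$. There is a sequence $\ell_i\to0$ such that $u\ge V_\tau$ on $C_\tau\cap\{r=\ell_i\}$. Comparison in $C_\tau\cap\{\ell_i<r<r_0\}$ gives $u+r_0^{-\alpha}\omega_\tau(0)\ge V_\tau$. Hence every element of $\Gamma$ dominates $V_\tau$ in $C_\tau$.

The set of $\tau\in\mathcal I$ with this last property is closed in $\mathcal I$. It is also open. Indeed, by the strong maximum principle and the compactness of $\Gamma$, the inequality is uniformly strict on $\overline{C_\tau}\cap\{r=1\}$. It therefore persists there for nearby $\tau$, and it extends to all $r$ by the invariance of $\Gamma$. This set is thus all of $\mathcal I$. Letting $\tau\to\sup\mathcal I$ we find that every element of $\Gamma$ dominates $\overline U$. The claim follows from Lemma~\ref{max}.

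\step{Step 2: The case $p\le p_c$.} Here $\mathcal I$ is unbounded from below. If $\Gamma\neq\{0\}$, it contains a positive element $v$. By Hopf's lemma $v\ge\delta\cos\theta$ on $\{r=1\}$ for some $\delta>0$. Since $\omega_\tau\to0$ in $C^1$ as $\tau\to-\infty$, Step 1 applies and $\Gamma=\{\overline U\}$.

\step{Step 3: If $p>p_c$ and $0\in\Gamma$, then $u\equiv0$.} There exists $\theta_1>\frac\pi2$ such that $\omega_\tau>0$ on $[0,\theta_1]$ for all $\tau$ close to $-\infty$. There also exists $r_0>0$ such that $\Omega\cap\{r\le r_0\}\subset\{\theta<\theta_1\}$. Extend $u$ by zero and put $\mu(r)=\max_{|x|=r}u$. By the maximum principle $\mu$ is nonincreasing. By hypothesis and \eqref{KO}, $\ell_i^\alpha\mu(\ell_i)\to0$ for some sequence $\ell_i\to0$. Comparison gives $u\le V_\tau+\mu(r_0)$ in $\Omega\cap\{r<r_0\}$. Letting $\tau\to-\infty$ we see that $u$ is bounded.

By \eqref{KO}, $u$ is a weak subsolution in $\R^N\setminus\{0\}$ of an operator $-\Delta+{\bf b}\cdot\nabla$ with $|{\bf b}|\le C/r$. For small $r$ it vanishes on a fixed proportion of the shell $\{r/2<|x|<2r\}$. The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied to $\mu(r/2)-u$, yields $\mu(r)\le\vartheta\mu(r/2)$ with a fixed $\vartheta<1$. Since $\mu$ is bounded and nonincreasing, $\mu\equiv0$.

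\step{Step 4: The case $p>p_c$ and $0\notin\Gamma$.} By Lemma~\ref{conv} the set $\Gamma$ contains a positive separable solution, so $M\ge M^*$. Suppose first that $M>M^*$ and $\overline U\in\Gamma$. For any $\tau\in\mathcal I$, Lemma~\ref{max} and the strong maximum principle give $\overline U>V_\tau$ on $\overline{C_\tau}\cap\{r=1\}$. Then $\Gamma=\{\overline U\}$ by Step 1.

In the remaining cases, Theorem~\ref{T1} shows that $\Gamma$ contains exactly one separable solution $U$. For any $v\in\Gamma$, both limits in Lemma~\ref{conv} belong to $\Gamma$, so both are equal to $U$. By Lemma~\ref{hom}, $v=U$. This proves \eqref{lim}, and the last assertions of the theorem follow from Step 3.\hfill$\square$

\end{document}
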